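# Zero-Delay Coding of Gaussian Stationary Sources Within One Bit of the Rate-Distortion Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the upper bounds on the rate of zero-delay prefix codes for Gaussian stationary sources under mean squared error (MSE) distortion. Derpich and Østergaard bounded this rate by $\overline{R_c^{it}}(D)+1.254$ and by $R(D)+1.754$ bits/sample. Here $R(D)$ is Shannon's rate-distortion function (RDF), and $\overline{R_c^{it}}(D)$ is the stationary version of the information-theoretic causal RDF $R_c^{it}(D)$. We prove the bounds $R_c^{it}(D)+1/2$ and $R(D)+1$, for every spectral density and every distortion, using deterministic codes. For codes that send a nonempty word at every instant, as the earlier scheme does, we prove the bound $\max\{1,R_c^{it}(D)+1/2\}$. In that class the worst-case excess over $R(D)$, and over $R_c^{it}(D)$, is therefore exactly one bit, and the optimal rate is exactly one bit whenever $R_c^{it}(D)\le 1/2$. The proof uses a linear decoder that reduces the problem to the quantization of a single log-concave random variable. For codes that may stay silent, we show that the constant $1/2$ cannot be lowered below $0.288$; its best value is left open.

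## I. Introduction

A zero-delay source code must reproduce each sample before it sees the next one. This requirement arises in real-time communication and in feedback loops, and it rules out both block quantization and block entropy coding. We ask how many bits per sample it can cost.

The weaker requirement of causality, which still permits block entropy coding, was studied by Neuhoff and Gilbert [2] for memoryless sources and by Linder and Zamir [3] at high resolution. Its information-theoretic counterpart $R_c^{it}(D)$ goes back to Gorbunov and Pinsker [4]. It exceeds $R(D)$ by at most half a bit [6], [7].

For Gaussian stationary sources, Derpich and Østergaard [1, Theorem 7] placed a dithered uniform quantizer [5], [6] between optimized causal filters and encoded each output with a prefix code. They concluded that the optimal zero-delay rate satisfies

$$R_{zd}^{op}(D)\le \overline{R_c^{it}}(D)+1.254\le R(D)+1.754. \tag{1}$$

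Of the $1.254$ bits, $0.254$ is the space-filling loss and $1$ is the worst-case redundancy of a prefix code. Derpich, Guerrero and Østergaard [8] later replaced $\overline{R_c^{it}}$ by $R_c^{it}$ for Markov sources of finite order. The architecture has been extended to vector sources [9] and to control [10], [11], and Kostina and Hassibi [12] gave an undithered scheme that is effective at high rate. To our knowledge, the constants in (1) have not been improved as bounds valid for all spectra and all rates.

In this paper we show that

$$R_{zd}^{op}(D)\le R_c^{it}(D)+\tfrac12\le R(D)+1. \tag{2}$$

The outer bound $R(D)+1$ also holds for codes that never send an empty word. The scheme of [1] is of this kind, and for such codes the constant $1$ is optimal.

The proof has two parts. First, we construct a linear decoder whose distortion depends only on the MSE of each scalar quantization step. The quantization error need not be white, unbiased or independent of the source, so the quantizer and its codeword lengths can be designed together. Second, the quantizer input is log-concave given the past codewords, and we bound the cost of coding any log-concave variable. Khina et al. [13] used the preservation of log-concavity to justify greedy Lloyd–Max quantization of first-order systems at fixed rate. Here it serves to obtain a universal bound.

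Section II gives the definitions and Section III states the main results. Section IV contains the reduction to scalar quantization, and Section V the scalar bounds. Section VI works out an example and Section VII concludes. The longer proofs are in Sections VIII to XII.

### Notation

We write $\log$ for $\log_2$, $x_i^k$ for $(x_i,\dots,x_k)$, and $\int f$ for the mean of $f$ over the unit circle. Filters are written $f=\sum_k f_k\zeta^k$, with real coefficients and with $\zeta$ the unit delay. The square-summable filters form the real Hilbert space $L^2$. Its causal subspace is $H^2$, and $H^\infty$ consists of the bounded elements of $H^2$.

We use spectral factorization [19] in the following form. If $w\ge0$ is even in frequency and integrable, and $\int\ln w>-\infty$, then there is an *outer* $f\in H^2$ with $|f|^2=w$ and $f_0=\exp(\frac12\int\ln w)$. If $w$ is bounded away from zero, then $1/f\in H^\infty$.

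A random variable is *log-concave* if it is constant or has a log-concave density.

## II. Preliminaries

The source $\{x_t\}$ is zero-mean, stationary and Gaussian, with power spectral density (PSD) $S$ and variance $\sigma^2=\int S\in(0,\infty)$. Nothing else is assumed about $S$. The distortion of a reconstruction $\{y_t\}$ is $\limsup_n\frac1n\sum_{t=1}^n\mathbb E(x_t-y_t)^2$.

**Definition 1 (Zero-delay code).** At each time $t\ge1$, a prefix-free set of binary words is determined by $t$ and the previous words $b_1^{t-1}$. The encoder sends a word $b_t$ from this set, chosen as a function of $x_1^t$. The decoder outputs $y_t$, a function of $b_1^t$. The rate is $\limsup_n\frac1n\sum_{t=1}^n\mathbb E\,\ell_t$, where $\ell_t$ is the length of $b_t$. The code is *non-silent* if it never uses the empty word.

We denote by $R_{zd}^{op}(D)$ the infimum of the rates of codes with distortion at most $D$, and by $R_{zd}^{+}(D)$ the same infimum over non-silent codes.

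The empty word can occur only as the sole member of its set, so silence carries no information. Clearly $R_{zd}^{op}\le R_{zd}^+$ and $R_{zd}^+\ge1$. The scheme of [1] is non-silent, because its quantizer has infinitely many possible outputs. It also uses a shared dither, which our codes do not need.

**Definition 2 (Causal RDF [1], [4]).** $R_c^{it}(D)$ is the infimum of $\bar I=\limsup_n\frac1nI(x_1^n;y_1^n)$ over reconstructions with distortion at most $D$ that satisfy the Markov chains $x_{t+1}^\infty\leftrightarrow x_{-\infty}^t\leftrightarrow y_1^t$ for all $t$.

The function $\overline{R_c^{it}}$ of [1] also requires joint stationarity, so $R_c^{it}\le\overline{R_c^{it}}$.

For $D<\sigma^2$, Shannon's RDF is given by reverse water-filling [14]:

$$R(D)=-\tfrac12\int\log\mu_\theta,\qquad D=\int\mu_\theta S,\qquad \mu_\theta=\min\{1,\theta/S\}. \tag{3}$$

For $\lambda>0$, put $F_\lambda(u)=\min_{0<\mu\le1}\,[\lambda\mu u-\frac12\log\mu]$. This function is $\lambda$-Lipschitz. By (3), every reconstruction with information rate $\bar I$ and distortion $d$, causal or not, satisfies

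$$\bar I+\lambda d\ge\int F_\lambda(S). \tag{4}$$

We also recall from [1], [6], [7] that

$$R(D)\le R_c^{it}(D)\le\min\Big\{R(D)+\tfrac12,\ \tfrac12\log^+\frac{\sigma^2}{D}\Big\}. \tag{5}$$

For the first upper bound, add white Gaussian noise of variance $D$ to the source, note that $1+S/D\le\mu_\theta^{-1}(1+\mu_\theta S/D)$, and apply Jensen's inequality. For the second, follow an additive white Gaussian noise channel by the best scalar gain.

## III. Upper Bounds to $R_{zd}^{op}$ from $R_c^{it}$

Our main result is the following.

**Theorem 1.** *For every Gaussian stationary source with a PSD, and every $D>0$,*

$$R_{zd}^{+}(D)\le\max\{1,\ R_c^{it}(D)+\tfrac12\}\le R(D)+1, \tag{6}$$

$$R_{zd}^{op}(D)\le R_c^{it}(D)+\tfrac12. \tag{7}$$

*If $R_c^{it}(D)\le\frac12$, then*

$$R_{zd}^+(D)=1,\qquad R_{zd}^{op}(D)\le2\big(1-2^{-2R_c^{it}(D)}\big). \tag{8}$$

The proof is completed in Section V. For non-silent codes, the theorem determines the best additive constants.

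**Corollary 1.** *For every such source,*

$$\sup_{0<D<\sigma^2}\big[R_{zd}^+(D)-R(D)\big]=\sup_{0<D<\sigma^2}\big[R_{zd}^+(D)-R_c^{it}(D)\big]=1 .$$

*Proof.* Both suprema are at most $1$ by (5) and (6). As $D\uparrow\sigma^2$, both $R(D)$ and $R_c^{it}(D)$ tend to zero by (5), while $R_{zd}^+(D)\ge1$. ∎

When silence is allowed, we have the following lower bound, proved in Section XI.

**Proposition 1.** *For the white Gaussian source of unit variance, $R_{zd}^{op}(D)=\frac\pi2(1-D)$ whenever $1-\frac2\pi\le D\le1$. Hence the constant $\frac12$ in (7) cannot be replaced by $0.288$.*

## IV. Reduction to Scalar Quantization

### A. The filters

For $q\in H^\infty$, let $X_q=\sum_{k\ge0}q_kx_k$. Formally, this is the variable that corresponds to $\bar q$ under the spectral isometry $x_k\mapsto\zeta^{-k}$. Define

$$\mathcal E(q)=\mathbb E\big[\,\mathbb E[X_q\mid x_{-\infty}^0]^2\,\big].$$

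The next lemma turns the causal RDF into a pair of finite impulse response filters. It is proved in Section VIII.

**Lemma 1.** *If $r>R_c^{it}(D)$, there are polynomials $p,q$ such that*

$$|p|^2+|q|^2\le1\ \text{ on the unit circle},\qquad p_0=2^{-r},\qquad \sigma^2-\mathcal E(q)<D. \tag{9}$$

### B. The coding scheme

A *scalar code* is a partition of the real line into at most countably many intervals, each with its own reproduction point and its own word from a prefix-free set. For a random variable $V$ of finite variance, define the Lagrangian cost (cf. [17])

$$G(V)=\inf\mathbb E\big[\ell(V)+(V-\hat V)^2\big],$$

where the infimum is over scalar codes, $\ell(V)$ is the word length and $\hat V$ is the reproduction. Define $G^+(V)$ in the same way, but without the empty word. Both costs are translation invariant, and $G(V)=\min\{\operatorname{Var}V,\,G^+(V)\}$.

Given $p,q$ as in (9), put $\beta=p_0^2<1$. A block $x_1^n$ is coded as follows.

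> **Procedure 1.** For $t=1,\dots,n$:
>
> **Step 1.** The encoder computes $\xi_t=\mathbb E\big[\sum_{k=0}^{n-t}q_kx_{t+k}\mid x_1^t\big]$.
>
> **Step 2.** It applies to $\xi_t$ a scalar code determined by $b_1^{t-1}$ and sends the resulting word $b_t$. Let $\hat\xi_t$ be the reproduction.
>
> **Step 3.** The decoder computes $\eta_t=\sum_{k=1}^{t-1}p_kz_{t-k}$ and $z_t=(\hat\xi_t+p_0\eta_t)/(1-\beta)$.
>
> **Step 4.** The decoder outputs $y_t=\sum_{k=0}^{t-1}q_kz_{t-k}$.

The analysis is a completion of squares, as in linear-quadratic control.

**Lemma 2.** *For any scalar codes in Step 2 such that $\mathbb E\hat\xi_t^2<\infty$ for all $t$,*

$$\sum_{t=1}^n\mathbb E(x_t-y_t)^2\le\sum_{t=1}^n(\sigma^2-\mathbb E\xi_t^2)+\frac1{1-\beta}\sum_{t=1}^n\mathbb E\Big[(\xi_t-\hat\xi_t)^2-\beta\operatorname{Var}(\xi_t\mid b_1^{t-1})\Big]. \tag{10}$$

*Proof.* Let $P$ and $Q$ be the $n\times n$ lower triangular Toeplitz matrices of $p$ and $q$. Then $y=Qz$ and $(Pz)_t=p_0z_t+\eta_t$. By (9) and Parseval's identity, $\|Pz\|^2+\|Qz\|^2\le\|z\|^2$. Since $z_t$ is a function of $x_1^t$,

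$$\mathbb E\langle x,Qz\rangle=\sum_t\mathbb E[(Q^Tx)_tz_t]=\mathbb E\langle\xi,z\rangle .$$

Therefore

$$\mathbb E\|x-y\|^2\le\mathbb E\|x\|^2-\mathbb E\|\xi\|^2+\mathbb E\big[\|\xi-z\|^2-\|Pz\|^2\big].$$

With $z_t$ as in Step 3, direct expansion gives

$$(\xi_t-z_t)^2-(p_0z_t+\eta_t)^2=\frac{(\xi_t-\hat\xi_t)^2-(p_0\xi_t+\eta_t)^2}{1-\beta}.$$

Finally, $\eta_t$ is a function of $b_1^{t-1}$, so $\mathbb E(p_0\xi_t+\eta_t)^2\ge\beta\,\mathbb E\operatorname{Var}(\xi_t\mid b_1^{t-1})$. ∎

Thus it is enough for each step to reduce the conditional variance of $\xi_t$ by the factor $\beta$, on average. This leads to the following theorem, proved in Section IX.

**Theorem 2.** *Let $r>R_c^{it}(D)$ and $\beta=2^{-2r}$. Suppose that*

$$G^+(V)\le\alpha+\beta\operatorname{Var}V\quad\text{for every log-concave }V. \tag{11}$$

*Then $R_{zd}^+(D)\le\alpha$. The same statement holds with $G$ and $R_{zd}^{op}$ in place of $G^+$ and $R_{zd}^+$.*

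## V. Closed-Form Bounds for Scalar Codes

The following bounds come from explicit codes, given in Section X.

**Lemma 3.** *Let $V$ have finite variance $s$. If $V$ is log-concave, then*

$$G^+(V)\le1+\tfrac12s,\qquad G^+(V)\le\tfrac87+\tfrac25s. \tag{12}$$

*For any distribution of $V$,*

$$G^+(V)\le1.475+\tfrac14s,\qquad G^+(V)\le1.91+0.13\,s, \tag{13}$$

$$G^+(V)\le\frac{5+k}2+\frac{2^{-k}s}{18},\qquad k=0,1,2,\dots \tag{14}$$

Together, these lines lie within half a bit of the Gaussian RDF.

**Lemma 4.** *For every log-concave $V$ and every $\beta\in(0,\frac12]$,*

$$G^+(V)\le\tfrac12\log\frac2\beta+\beta\operatorname{Var}V. \tag{15}$$

*Proof.* Let $s=\operatorname{Var}V$. If $s\le1/\ln2$, the right side of (15) is nonincreasing in $\beta\in(0,\frac12]$. It is thus at least $1+s/2$, and (12) applies.

For any $s>0$, the minimum of the right side over all $\beta>0$ is

$$T(s)=\tfrac12\log(4e\,s\ln2)=1.45696\ldots+\tfrac12\log s .$$

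It remains to show that $G^+(V)\le T(s)$ for $s\ge1/\ln2$. Since $T$ is concave, a line lies below it on an interval if it does so at both endpoints. In the table, values of the lines are rounded up and values of $T$ are rounded down.

| Line | Interval | Line at the endpoints | $T$ at the endpoints |
|---|---|---|---|
| $8/7+2s/5$ | $[1/\ln2,\ 2.2]$ | $1.7200,\ 2.0229$ | $1.7213,\ 2.0257$ |
| $1.475+s/4$ | $[2.2,\ 3.6]$ | $2.0250,\ 2.3750$ | $2.0257,\ 2.3809$ |
| $1.91+0.13s$ | $[3.6,\ 8]$ | $2.3780,\ 2.9500$ | $2.3809,\ 2.9569$ |
| (14), $k=0$ | $[8,\ 18]$ | $2.9445,\ 3.5000$ | $2.9569,\ 3.5419$ |
| (14), $k\ge1$ | $[9\cdot2^k,\ 18\cdot2^k]$ | $3+\frac k2,\ 3.5+\frac k2$ | $3.04+\frac k2,\ 3.54+\frac k2$ |

These intervals cover $[1/\ln2,\infty)$. ∎

*Proof of Theorem 1.* Let $r>\max\{\frac12,R_c^{it}(D)\}$. By Lemma 4, hypothesis (11) holds with $\alpha=r+\frac12$, so $R_{zd}^+(D)\le r+\frac12$. Letting $r$ decrease gives the first inequality in (6). The second follows from (5). This also proves the first part of (8), and (7) in the case $R_c^{it}(D)\ge\frac12$.

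Now let $R_c^{it}(D)<r\le\frac12$, so that $\beta=2^{-2r}\in[\frac12,1)$. For log-concave $V$ of variance $s$, (12) gives

$$G(V)\le(2\beta-1)s+(2-2\beta)(1+\tfrac s2)=2(1-\beta)+\beta s .$$

Theorem 2 yields $R_{zd}^{op}(D)\le2(1-2^{-2r})$. Letting $r$ decrease proves the rest of (8); the case $R_c^{it}(D)=\frac12$ follows from (6). Finally, $2(1-2^{-2r})\le r+\frac12$ on $[0,\frac12]$, because the two sides agree at $r=\frac12$ and the left side has slope at least $2\ln2>1$. This completes (7). ∎

Gaussianity was needed only for the two bounds in (12). Without them we obtain a slightly weaker result for all sources, proved in Section XI.

**Corollary 2.** *Let $R_c^{it}$ be the causal RDF of the Gaussian source with PSD $S$. Every zero-mean stationary source with PSD $S$, Gaussian or not, satisfies $R_{zd}^{op}(D)\le R_c^{it}(D)+0.53$. Moreover, the smallest constant that can replace $0.53$ for all stationary sources is the smallest one that works for i.i.d. sources.*

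## VI. Example

Consider a first-order Gauss–Markov source with coefficient $a$, $|a|<1$, and unit innovation variance. By [1, Theorem 3], $R_c^{it}(D)=\frac12\log(a^2+1/D)$ for $D<\sigma^2$. Put $1/\beta=a^2+1/D$ and

$$p=\sqrt\beta\,\frac{1-a\zeta}{1-a\beta\zeta},\qquad q=\frac{\sqrt{(1-\beta)(1-a^2\beta)}}{1-a\beta\zeta}.$$

Then $|p|^2+|q|^2=1$ and $\sigma^2-\mathcal E(q)=\beta/(1-a^2\beta)=D$. The polynomials of Lemma 1 can be taken close to filters of this form, and $\xi_t$ is a multiple of $x_t$.

Take $a=0.9$, the first example of [1], for which $\sigma^2\approx5.26$. Theorem 1 gives $R_{zd}^+(D)=1$ for all $D\ge1/1.19\approx0.840$. At that distortion, the first bound in (1) is $1.754$. At $D=1.6023$, where $R_c^{it}(D)\approx0.260$, (8) gives $R_{zd}^{op}(D)<0.606$, against $1.514$ from (1).

## VII. Conclusions

Every Gaussian stationary source with a PSD can be coded with zero delay, and without shared randomness, within half a bit of its causal RDF and within one bit of Shannon's RDF. For non-silent codes, one bit is the exact worst-case excess over either function.

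We have not found the best constants for codes that may stay silent. The best constant in (7) lies in $(0.288,\,0.5]$. By Theorem 2, any improvement of the scalar bounds for log-concave variables carries over to all spectra. Our codes adapt to the conditional law of $\xi_t$, and we make no claim about their complexity.

## VIII. Proof of Lemma 1

It suffices to find $p,q\in H^\infty$ that satisfy (9) with $p_0\ge2^{-r}$. Indeed, the Fejér means of $p$ and $q$ are polynomials, keep $p_0$, and satisfy the first condition in (9) by convexity. They converge boundedly almost everywhere, hence in $L^2(S)$, so their values of $\mathcal E$ converge to $\mathcal E(q)$. We can then scale $p$ down to make $p_0=2^{-r}$.

### A. The case $\int\ln S=-\infty$

By the Szegő–Kolmogorov theorem, the past determines the whole process. Hence $\mathcal E(q)=\int|q|^2S$. By (5) and the continuity of $R$, there is $D'<\min\{D,\sigma^2\}$ with $R(D')<r$. Let $\theta$ be its water level, and put $\mu=\min\{1-\varepsilon,\theta/S\}$. Take $p$ and $q$ outer, with $|p|^2=\mu$ and $|q|^2=1-\mu$. Then

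$$\sigma^2-\mathcal E(q)=\int\mu S\le D',\qquad -\log p_0\le R(D')-\tfrac12\log(1-\varepsilon).$$

The last quantity is less than $r$ for small $\varepsilon>0$.

### B. The case $\int\ln S>-\infty$

Write $x=\Omega e$, where $\Omega$ is the outer factor of $S$ and $\{e_t\}$ is the unit-variance innovation process. Then $\mathcal E(q)=\|\Pi(\bar q\,\Omega)\|^2$, where $\Pi$ is the projection onto $H^2$.

For $g\in L^2$ and an even integrable function $w\ge|g|^2$, define

$$\rho(g,w)=-\tfrac12\int\log\Big(1-\frac{|g|^2}{w}\Big),\qquad d(g,w)=\sigma^2-2\langle\Omega,g\rangle+\int w,$$

with $0/0=0$. Both functionals are nonnegative and jointly convex. For $g\in H^2$, they are the rate and distortion of a stationary Gaussian test channel with output PSD $w$, so this is a parametrization of the stationary problem studied in [1]. We claim that, for every $\lambda>0$,

$$\inf_{g\in H^2,\ w}\big[\rho(g,w)+\lambda d(g,w)\big]\le R_c^{it}(D)+\lambda D. \tag{16}$$

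*Step 1: a dual bound.* Put $\Psi(g)=\inf_w[\rho(g,w)+\lambda\int w]$ for $g\in L^2$. This function is convex. Taking $w=2|g|^2$ for the upper bound, we have

$$\lambda\|g\|^2\le\Psi(g)\le\tfrac12+2\lambda\|g\|^2 .$$

Hence $\Psi$ is continuous, and $m=\inf_{g\in H^2}[\Psi(g)-2\lambda\langle\Omega,g\rangle]$ is finite. The left side of (16) equals $\lambda\sigma^2+m$. By the Hahn–Banach theorem, there is $\kappa\perp H^2$ such that $h=\Omega+\kappa$ satisfies

$$\Psi(g)-2\lambda\langle h,g\rangle\ge m\qquad\text{for all }g\in L^2 .$$

At each frequency, let $\mu$ attain the minimum that defines $F_\lambda(|h|^2)$. Choosing $g=(1-\mu)h$ and $w=(1-\mu)|h|^2$ gives $m\le\int F_\lambda(|h|^2)-\lambda\|h\|^2$. Since $\|h\|^2=\sigma^2+\|\kappa\|^2$,

$$\lambda\sigma^2+m\le\int F_\lambda(|h|^2)-\lambda\|\kappa\|^2. \tag{17}$$

*Step 2: comparison with any causal reconstruction.* Let $\{y_t\}$ be admissible in Definition 2, with information rate $\bar I$. Put $x'=he$. The difference $x'_t-x_t$ is a linear combination of $e_{t+1},e_{t+2},\dots$, so by causality it is independent of $(x_t,y_t)$. The distortion between $x'$ and $y$ is therefore at most $D+\|\kappa\|^2$.

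Since $\Omega\ne0$ almost everywhere, for each $\varepsilon>0$ there is a trigonometric polynomial $\phi$, of some degree $N$, with $\|\phi\Omega-h\|\le\varepsilon$. Put $x''=\phi x$. The samples of $x''$ at times $N+1,\dots,n-N$ are functions of $x_1^n$. By data processing, the information rate between $x''$ and $y$, counted from time $N+1$, is at most $\bar I$. Applying (4) to $x''$ gives

$$\int F_\lambda(|\phi\Omega|^2)\le\bar I+\lambda\Big(\sqrt{D+\|\kappa\|^2}+\varepsilon\Big)^2 .$$

As $\varepsilon\to0$, we have $|\phi\Omega|^2\to|h|^2$ in $L^1$. Since $F_\lambda$ is Lipschitz, the right side of (17) is at most $\bar I+\lambda D$. Taking the infimum over $y$ proves (16).

*Step 3: the filters.* By (16), convexity and Lemma 5 in the Appendix, for every $\varepsilon>0$ there is a pair $(g,w)$ with

$$g\in H^2,\qquad d\le D+\varepsilon,\qquad \rho\le R_c^{it}(D)+\varepsilon .$$

The pair $(\Omega,S+D/2)$ has $d=D/2$ and finite $\rho$. Mix it in with a small weight, and then take $\varepsilon$ small. This yields a pair $(g,w)$ with $g\in H^2$, $d<D$, $\rho<r$, and $w$ bounded away from zero.

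Let $f$ be outer with $|f|^2=w$, and put $q=g/f$. Then $q\in H^2$ and $|q|\le1$. Let $p$ be outer with $|p|^2=1-|q|^2$, so that $p_0=2^{-\rho}>2^{-r}$. Since $f\in H^2$,

$$\mathcal E(q)\ge2\langle\bar q\,\Omega,f\rangle-\|f\|^2=2\langle\Omega,g\rangle-\int w=\sigma^2-d>\sigma^2-D .$$

This completes the proof. ∎

## IX. Proof of Theorem 2

Take $p$ and $q$ from Lemma 1, and put $D_n=\sigma^2-\frac1n\sum_{t=1}^n\mathbb E\xi_t^2$. For $t\le n-\deg q$, stationarity shows that $\xi_t$ has the law of $\mathbb E[X_q\mid x_{1-t}^0]$. The second moment of this variable increases to $\mathcal E(q)$ as $t\to\infty$, by martingale convergence. We can therefore fix $n$ with $D_n<D$.

Fix $\lambda,\varepsilon>0$, and put $c=\sqrt{\lambda/(1-\beta)}$. We choose the codes in Step 2 of Procedure 1 recursively.

Consider a history $b_1^{t-1}$ of positive probability. It is the event that $\xi_1,\dots,\xi_{t-1}$ lie in certain fixed intervals. The vector $\xi_1^t$ is Gaussian, so given this history its law is a Gaussian law restricted to a convex set. Linear images of log-concave measures are log-concave [15]. Hence $c\,\xi_t$ is conditionally log-concave.

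By (11), applied to $c\,\xi_t$, there is a scalar code without the empty word such that

$$\mathbb E\big[\ell_t+c^2(\xi_t-\hat\xi_t)^2\mid b_1^{t-1}\big]\le\alpha+\varepsilon+c^2\beta\operatorname{Var}(\xi_t\mid b_1^{t-1}).$$

There are only countably many histories, and those of probability zero can be given any code. The displayed inequality also shows that $\mathbb E\hat\xi_t^2<\infty$. Taking expectations, summing over $t$ and using Lemma 2, we obtain a zero-delay code of length $n$ with

$$\frac1n\sum_{t=1}^n\mathbb E\ell_t+\frac\lambda n\sum_{t=1}^n\mathbb E(x_t-y_t)^2\le\alpha+\varepsilon+\lambda D_n .$$

This holds for all $\lambda,\varepsilon>0$. Apply Lemma 5 to the convex hull of the distortion-rate pairs of these codes. For every $\varepsilon>0$, some finite convex combination of the codes has distortion less than $D$ and rate at most $\alpha+\varepsilon$.

Use these codes on successive blocks of length $n$, following a fixed schedule with the corresponding frequencies. By stationarity, the resulting deterministic zero-delay code has the same rate and distortion as the combination. The proof for $G$ and $R_{zd}^{op}$ is identical. ∎

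## X. Proof of Lemma 3

We may assume that $\mathbb EV=0$. We use random scalar codes, chosen independently of $V$. This is legitimate because some realization costs no more than the average.

### A. Proof of (12)

If $V$ is constant, then $G^+(V)=1$. Otherwise, let $Z$ have the conditional law of $V$ given $V>0$, or of $-V$ given $V<0$. Let $m=\mathbb EZ$, and let $\mu$ be the conditional mean of $Z$ on its upper tail of probability $2/7$. We claim that

$$\sqrt{\mathbb EZ^2}\le\sqrt2\,m,\qquad \sqrt{\mathbb EZ^2}\le\tfrac23m+\tfrac13\mu. \tag{18}$$

The first inequality is classical in reliability theory [16]; we prove both together.

The survival function of $Z$ is log-concave [15]. Hence $Z=\psi(W)$, where $W$ is a standard exponential variable and $\psi$ is increasing and concave with $\psi(0)=0$. Such a function can be written

$$\psi(u)=\int_{(0,\infty]}\min\{u,\tau\}\,d\nu(\tau)$$

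for a positive measure $\nu$. Put $\tau_0=\ln(7/2)$. Then $m=\mathbb E\psi(W)$ and $\mu=\mathbb E[\psi(W)\mid W>\tau_0]$ are linear in $\psi$. By Minkowski's inequality, it suffices to prove (18) for $\psi(u)=\min\{u,\tau\}$.

For this function, $m=1-e^{-\tau}$, and the second moment is $K(\tau)=2(1-(1+\tau)e^{-\tau})$. The first inequality in (18) reduces to $1-\tau\le e^{-\tau}$.

For the second, put $\Lambda(\tau)=\frac23m+\frac13\mu$. Then $\Lambda(0)=K(0)=0$, and

$$e^\tau\Lambda'(\tau)=\tfrac23+\tfrac13e^{\min\{\tau,\tau_0\}},\qquad(\Lambda^2-K)'=2e^{-\tau}\big(\Lambda\,e^\tau\Lambda'-\tau\big).$$

Suppose $\tau\le\tau_0$. Then $\mu=\tau$, and $m\ge\tau e^{-\tau/2}$. The weighted arithmetic-geometric mean inequality gives $\Lambda\ge\tau e^{-\tau/3}$ and $e^\tau\Lambda'\ge e^{\tau/3}$. So $\Lambda^2-K$ is nondecreasing on $[0,\tau_0]$.

For $\tau\ge\tau_0$, the derivative has the sign of $\frac{11}6\Lambda(\tau)-\tau$. This function is concave, and it is nonnegative at $\tau_0$. So $\Lambda^2-K$ first increases and then decreases. Its limit at infinity is

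$$\big(1+\tfrac13\ln\tfrac72\big)^2-2>1.417^2-2>0 .$$

This proves (18). We now use two codes.

*Code A* sends the sign of $V$ with one bit and reproduces each half by its conditional mean. On each half its distortion is $\mathbb EZ^2-m^2\le\frac12\mathbb EZ^2$. This gives the first bound in (12).

*Code B* has three intervals. The outer two are the $2/7$-tails of the two halves; each has a two-bit word and is reproduced by its conditional mean. The central interval has a one-bit word and is reproduced by $0$. The rate is $9/7$, and the distortion on each half is $\mathbb EZ^2-\frac27\mu^2$.

Use each code with probability $\frac12$. The rate is then $8/7$. By (18) and the Cauchy–Schwarz inequality,

$$\mathbb EZ^2\le\Big(\frac89+\frac79\Big)\Big(\frac{m^2}2+\frac{\mu^2}7\Big)=\frac53\Big(\frac{m^2}2+\frac{\mu^2}7\Big).$$

The distortion on each half is therefore $\mathbb EZ^2-\frac12m^2-\frac17\mu^2\le\frac25\mathbb EZ^2$. This gives the second bound in (12).

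### B. Dithered codes

Suppose that, for some $\lambda>0$, a random scalar code without the empty word satisfies

$$\mathbb E\big[\ell(v)+\lambda(v-\hat v)^2\big]\le\alpha+\lambda\beta v^2\qquad\text{for every real }v. \tag{19}$$

Applying it to $V/\sqrt\lambda$ and rescaling the reproduction shows that $G^+(V)\le\alpha+\beta s$.

Let $U$ be uniform on $[0,2)$, and map $v$ to the nearest point $w$ of the grid $U+2\mathbb Z$. Then $w-v$ is uniform on $[-1,1]$, as in [5], [6]. Almost surely, for each $i\ge1$, exactly one grid point has $i-1<|w|<i$. Give that point a word of length $L_i$, where $\sum_i2^{-L_i}\le1$.

The expected length for an input with $|v|=u$ is

$$M(u)=\tfrac12\int_{u-1}^{u+1}L_{\lceil|w|\rceil}\,dw .$$

This function is linear between consecutive integers, with $M(0)=L_1$ and $M(i)=(L_i+L_{i+1})/2$ for $i\ge1$.

### C. Proof of (13)

With probability $\gamma$, use the one-bit sign code with reproduction points $\pm a$. Otherwise, use the dithered code with $L_i=i$ and reproduction $cw$. For these lengths, $M(u)=\max\{1+u/2,\ 1/2+u\}$. The left side of (19) equals

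$$\gamma\big[1+\lambda(u-a)^2\big]+(1-\gamma)\big[M(u)+\lambda(1-c)^2u^2+\lambda c^2/3\big].$$

After subtracting $\lambda\beta u^2$, this becomes $\max_{i=1,2}(A_i+B_iu-\delta u^2)$, where

$$A_i=\gamma(1+\lambda a^2)+(1-\gamma)\Big(\frac{\lambda c^2}3+\frac1i\Big),\qquad B_i=\frac{(1-\gamma)\,i}2-2\gamma\lambda a,$$

$$\delta=\lambda\big[\beta-\gamma-(1-\gamma)(1-c)^2\big].$$

If $\delta>0$, then (19) holds with $\alpha=\max_i\,[A_i+B_i^2/(4\delta)]$. Two choices of parameters suffice. In the table, the $A_i$ are rounded up and the other entries are exact.

| $\beta$ | $\gamma$ | $\lambda$ | $a$ | $c$ | $\delta$ | $A_1$ | $B_1$ | $A_2$ | $B_2$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.25 | 0.125 | 1.75 | 0.78 | 0.8 | 0.1575 | 1.45976 | 0.09625 | 1.02226 | 0.53375 |
| 0.13 | 0.06 | 2.5 | 1.4 | 0.88 | 0.14116 | 1.90062 | 0.05 | 1.43062 | 0.52 |

The first row gives $\alpha<1.4745$ and the second gives $\alpha<1.9096$. This proves (13).

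### D. Proof of (14)

Choose with equal probability between the length sequences

$$(2,2,2,3,4,5,6,\dots)\qquad\text{and}\qquad(2,2,3,3,3,4,5,\dots).$$

Both have Kraft sum $1$. The averaged function $M$ takes the values $2,\ 2,\ \frac94,\ \frac{11}4,\ \frac{13}4,\ 4$ at $u=0,\dots,5$, and equals $u-1$ for $u\ge5$. Its linear pieces are

$$2,\qquad \tfrac74+\tfrac14u,\qquad \tfrac54+\tfrac12u,\qquad \tfrac14+\tfrac34u,\qquad u-1 .$$

The tangent of slope $b$ to the parabola $2+u^2/12$ is $2-3b^2+bu$. Each piece lies on or below the tangent of the same slope, so $M(u)\le2+u^2/12$.

Append $j\ge0$ bits to each word, splitting each cell into $2^j$ equal intervals reproduced by their midpoints. The MSE is then $4^{-j}/3$. Hence (19) holds with

$$\alpha=2+j+\frac{\lambda\,4^{-j}}3,\qquad\beta=\frac1{12\lambda}.$$

The choices $\lambda=\frac32\cdot4^j$ and $\lambda=3\cdot4^j$ give (14) for $k=2j$ and $k=2j+1$, respectively. ∎

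## XI. Proofs of Proposition 1 and Corollary 2

For an i.i.d. source, condition on $x_1^{t-1}$. The $t$-th step of any zero-delay code is then a quantizer of $x_t$ with a fixed prefix-free set and fixed reproduction points. Mapping each input to the first word that minimizes $\ell+\lambda(v-\hat v)^2$ makes the cells intervals and does not increase the cost. Thus, for every $\lambda>0$ and every zero-delay code,

$$\text{rate}+\lambda\cdot\text{distortion}\ge G(\sqrt\lambda\,x_1). \tag{20}$$

*Proof of Proposition 1.* Time-sharing between silence and the sign code achieves the stated rate. For the converse, take $\lambda=\pi/2$. By (20), it suffices to show that every scalar code for a standard Gaussian $V$ has $\mathbb E[\ell(V)+\lambda(V-\hat V)^2]\ge\pi/2$. There are three cases.

1. The code uses the empty word. Its distortion is then at least $1$.
2. The code has two words of length one. It then has no other words, and its distortion is at least $1-2/\pi$ [18]. The cost is at least $1+\frac\pi2(1-\frac2\pi)=\frac\pi2$.
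3. The code has no empty word and at most one word of length one. The cost at input $v$ is then at least $2-(1-\lambda(v-v_0)^2)_+$ for some $v_0$. The density of $V$ is at most $(2\pi)^{-1/2}$, so the expected cost is at least
$$2-\frac{4}{3\sqrt{2\pi\lambda}}=2-\frac4{3\pi}>\frac\pi2 .$$

For this source, $R_c^{it}(D)=\frac12\log(1/D)$. At $D=1/(\pi\ln2)\approx0.459$, the gap is

$$\frac\pi2-\frac1{2\ln2}-\tfrac12\log(\pi\ln2)=0.28808\ldots$$

This completes the proof. ∎

*Proof of Corollary 2.* Run Procedure 1 on the given source, with the filters of the Gaussian source. Lemma 2 does not use Gaussianity. Each $\mathbb E\xi_t^2$ is at least its Gaussian value, which is the second moment of the best linear estimate. Hence the proof of Theorem 2 applies, provided its hypothesis holds for all $V$ of finite variance. A constant $C$ therefore works for all stationary sources if

$$G(V)\le\tfrac12\log\frac1\beta+C+\beta s\qquad\text{for all }\beta\in(0,1)\text{ and all }V\text{ of variance }s. \tag{21}$$

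If $C$ works for all i.i.d. sources, then (21) follows from (20) with $\lambda=1$ and $D=\beta s$. This proves the second assertion.

It remains to check (21) for $C=0.53$. If $s\le0.53$, use $G(V)\le s$. Otherwise, it suffices to show that $G(V)\le T(s)+0.03$. We use the line $s$ on $[0.53,1.97]$, the line $1.475+s/4$ on $[1.97,2.2]$, and the last four rows of the table in Lemma 4 beyond $2.2$. The new endpoint checks follow from $T(0.53)>0.99$ and $T(1.97)>1.946$. ∎

## XII. Appendix

**Lemma 5.** *Let $\mathcal K\subset[0,\infty)^2$ be nonempty and convex. Suppose that*

$$\inf_{(d,\rho)\in\mathcal K}(\rho+\lambda d)\le\rho_0+\lambda d_0\qquad\text{for every }\lambda>0 .$$

*Then, for every $\varepsilon>0$, some point of $\mathcal K$ has $d\le d_0+\varepsilon$ and $\rho\le\rho_0+\varepsilon$.*

*Proof.* Otherwise, $(d_0,\rho_0)$ lies outside the closure of the convex set $\mathcal K+[0,\infty)^2$. Strict separation gives $a,b\ge0$ with $ad_0+b\rho_0<\inf_{\mathcal K}(ad+b\rho)$. Both coordinates are nonnegative on $\mathcal K$, so this inequality persists when $a$ and $b$ are slightly increased. We may thus assume $a,b>0$. Taking $\lambda=a/b$ contradicts the hypothesis. ∎
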